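\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Imaging Non-Hydrodynamic Modes with Jet Wakes in a Flowing Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a static, homogeneous plasma, hydrodynamics does not contribute to the higher angular moments of a jet wake, and these moments have been proposed as a signature of non-hydrodynamic modes. We show that flow destroys this selection rule for an individual jet, and we derive a rule that holds for every flow. It concerns harmonics in the direction of the jet. For a light-like jet with a local, energy-independent stopping power, the linear hydrodynamic response is the integral of a one-form along the jet path. After averaging over uniformly distributed production points, only a monopole and a dipole survive, for any expansion, gradient order, freeze-out surface and detector. For a nuclear production profile we find the hydrodynamic remainder exactly and bound it by derivatives of the profile. In a moving plasma the non-hydrodynamic moments are mixed by a stochastic matrix. We also correct the eikonal jet source and obtain its higher moments in closed form.
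\end{abstract}

\maketitle

{\bf Introduction.}
Conservation laws fix the slow excitations of a relativistic plasma. The remaining, non-hydrodynamic excitations depend on the microscopic theory: they are quasi-normal modes at strong coupling and quasi-particle continua at weak coupling~\cite{Kovtun,Romatschke,KW}. To isolate them in the quark--gluon plasma one needs an observable to which hydrodynamics does not contribute.

Kurkela, Moult, Soloviev and Wiedemann recently proposed such an observable~\cite{KMSW}. They studied the linear response of a static, homogeneous brick to an eikonal color charge and showed that the moments $\ell\ge3$ of the late-time energy flux involve only non-conserved modes of the collision operator. They suggested extracting these moments from the wake measured in $Z$-tagged events~\cite{CMS}, and they expect the selection rule to persist in an expanding medium.

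That last step is the difficult one. Flow and gradients strongly deform the wake~\cite{Lin,Eff,Wind}, and a boost mixes angular moments. Without transverse expansion, the wake used in the hybrid model has only a constant and a first harmonic in azimuth~\cite{Hybrid}, and analytic wakes in Bjorken flow are under study~\cite{An}. We know of no selection rule that covers a general flow.

Here we derive one by moving the harmonic analysis from the detector to the jet. A boosted thermal distribution has all harmonics, so a detector cannot be made blind to hydrodynamics simply by choosing $\ell$ large. A weighted ensemble of jets, however, can be made to deposit no energy or momentum anywhere, and this property holds in every frame. The resulting rule contains that of Ref.~\cite{KMSW} for light-like jets and requires no symmetry of the medium. We then determine how it is modified by a nuclear production profile, how flow acts on the non-hydrodynamic signal, and how large the source of that signal is.

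{\bf Sourced hydrodynamics.}
Our null hypothesis is that the jet affects the medium only through the energy and momentum it deposits,
\begin{equation}
\partial_\mu T^{\mu\nu}=J^\nu .
\end{equation}
The background may be any $(3+1)$-dimensional flow with any equation of state. The constitutive relations may be of any order in gradients, or of Israel--Stewart type. Freeze-out may occur on any surface and be followed by decays and rescattering.

Let $O=\sum_h W(\mathbf p_h)$ be an observable built from the hadrons of the medium, excluding the jet's own fragments. As in Ref.~\cite{KMSW}, we work to linear order in the jet. Then
\begin{equation}
\delta O=\int d^4x\,\Phi_\mu(x)J^\mu(x).
\label{response}
\end{equation}
The response function $\Phi_\mu$ depends on the background event and on $W$, but not on the jet. We will not need to compute it.

The jet follows a light ray, $dx^\mu=n^\mu dt$ with $n^\mu=(1,\hat{\mathbf n})$. We assume that the four-momentum $dP^\mu$ it deposits along $dx^\mu$ is set by the local state of the fluid, independently of the energy and age of the jet. Then $dP^\mu$ is a vector built from $dx^\mu$ and the fluid velocity $u^\mu$, and it is homogeneous of degree one in $dx^\mu$. Since $dx^2=0$, the only scalar that can be formed from $dx^\mu$ is $u\cdot dx$. Hence
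\begin{equation}
dP^\mu=\kappa\,dx^\mu+\kappa'\,(u\cdot dx)\,u^\mu ,
\label{deposit}
\end{equation}
with scalar fields $\kappa(x)$ and $\kappa'(x)$. The deposit is thus \emph{linear} in $n^\mu$ for any $u^\mu$. The frame independence of the rate $\kappa$ is familiar from jet-quenching models~\cite{Frame}. For elastic eikonal scattering, Eq.~\eqref{deposit} holds with $\kappa'=0$ even if the scatterers are far from equilibrium (Appendix~C).

Equations \eqref{response} and \eqref{deposit} give
\begin{equation}
\delta O=\int_{\rm jet}G_\mu(x)\,dx^\mu,\quad
G_\mu=\kappa\,\Phi_\mu+\kappa'(u\cdot\Phi)\,u_\mu .
\label{line}
\end{equation}
One and the same one-form $G_\mu$ describes jets of all directions and production points.

{\bf The detector image in a moving fluid.}
We first show that the rule of Ref.~\cite{KMSW} does not survive flow jet by jet. Take their brick of massless quasi-particles and let it move with four-velocity $u^\mu=\gamma(1,\mathbf v)$. In its rest frame, the hydrodynamic image of a deposit $(\Delta E,\Delta\mathbf P)$ in the direction $\hat{\mathbf k}$ is $(\Delta E+3\Delta\mathbf P\cdot\hat{\mathbf k})/4\pi$. Energy per solid angle transforms with the third power of the Doppler factor. With $k^\mu=(1,\hat{\mathbf k})$, the laboratory image is therefore
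\begin{equation}
\delta\mathcal E(\hat{\mathbf k})=
\frac{4\,(u\cdot\Delta P)(u\cdot k)-3\,\Delta P\cdot k}{4\pi\,(u\cdot k)^4}.
\label{moving}
\end{equation}
Set $\Delta P^\mu=\Delta E\,n^\mu$. Through order $v^2$, the only term cubic in $\hat{\mathbf k}$ is $30\Delta E(\mathbf v\cdot\hat{\mathbf k})^2(\hat{\mathbf n}\cdot\hat{\mathbf k})/4\pi$. The octupole about the jet axis is thus
\begin{equation}
\int d\Omega_k\,P_3(\hat{\mathbf k}\cdot\hat{\mathbf n})\,\delta\mathcal E
=\frac{12}{7}\,v^2P_2(\hat{\mathbf v}\cdot\hat{\mathbf n})\,\Delta E+O(v^3).
\label{octupole}
\end{equation}
This term comes from conserved modes alone. It grows with the path length, whereas the non-hydrodynamic octupole saturates after a relaxation time. A non-zero moment with $\ell\ge3$ is therefore not by itself evidence for non-hydrodynamic modes.

The term displayed in Eq.~\eqref{octupole} does vanish on averaging over $\hat{\mathbf n}$. This is an instance of an exact statement, to which we now turn.

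{\bf Jet wake and its harmonics.}
In a nuclear collision, jets start at $t=z=0$ from transverse positions distributed with a density $\rho(\mathbf x_0)$. We treat each jet rapidity separately and boost it to zero, which is no restriction because the background is arbitrary. Then $n^\mu=(1,\mathbf e_\phi,0)$ with $\mathbf e_\phi=(\cos\phi,\sin\phi)$. Define the harmonics in the jet azimuth,
\begin{equation}
C_m=\int\frac{d\phi}{2\pi}\,e^{im\phi}\int d^2x_0\,\rho(\mathbf x_0)\,\delta O(\mathbf x_0,\phi).
\label{Cm}
\end{equation}
For $W=w(p_T,y)\,e^{-im\phi_h}$, this is the $m$th Fourier coefficient of the jet--hadron correlation, with any weight $w$. The jets must be sampled without bias in $\phi$ or $\mathbf x_0$. Tagging a $Z$ boson with no requirement on the recoiling jet achieves this. A medium-independent smearing between the boson and jet azimuths only multiplies $C_m$ by a constant.

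We insert Eq.~\eqref{line} and change variables to $\mathbf x=\mathbf x_0+t\,\mathbf e_\phi$. At fixed $(t,\mathbf x)$ the contraction $G_\mu n^\mu=\sum_{s=-1}^{1}G^{(s)}e^{is\phi}$ has only three harmonics. The hydrodynamic contribution is therefore
\begin{align}
C_m^{\rm hydro}&=\sum_{s=-1}^{1}\int dt\,d^2x\;G^{(s)}(t,\mathbf x)\,\rho_{m+s}(t,\mathbf x),
\label{master}\\
\rho_j(t,\mathbf x)&=\int\frac{d\phi}{2\pi}\,e^{ij\phi}\rho(\mathbf x-t\,\mathbf e_\phi).
\label{rhoj}
\end{align}
All properties of the medium and the detector are in $G^{(s)}$. The functions $\rho_j$ depend on the production geometry alone.

\emph{Uniform production}:
If $\rho$ is constant over the region from which jets can reach the medium, then $\rho_j=0$ for $j\ne0$, and
\begin{equation}
C_m^{\rm hydro}=0\qquad\text{for all } |m|\ge2 .
\label{rule}
\end{equation}
This is our selection rule. It holds event by event, for every flow and every detector. The medium may vary on any length scale.

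The same change of variables applies to jets produced uniformly in three dimensions. The mean response is then proportional to $n^\mu\int d^4x\,G_\mu$, so all harmonics $Y_{\ell m}(\hat{\mathbf n})$ with $\ell\ge2$ vanish. In a brick, translation invariance makes one jet equivalent to this ensemble, and rotation invariance identifies harmonics in $\hat{\mathbf n}$ with harmonics in $\hat{\mathbf k}$. We thus recover the rule of Ref.~\cite{KMSW}.

Our rule also covers $\ell=2$, which Ref.~\cite{KMSW} assigns to the shear sector. The Navier--Stokes stress integrates to zero over the brick. A quadrupole therefore requires the jet to inject stress directly, and we count this as the excitation of a non-conserved mode.

Two extensions follow at once. First, Eq.~\eqref{rule} holds for any parton shower whose branchings do not depend on the medium. Each parton contributes a line integral of $G_\mu$, weighted by its color factor. The average over $\mathbf x_0$ removes its transverse displacement, and its direction rotates as a vector when the shower is rotated. Second, suppose the rate \eqref{deposit} is multiplied by an integer power $k\ge0$ of the jet energy or age as seen in the local rest frame. This supplies a factor $(u\cdot n)^k$, and the rule holds for $|m|\ge k+2$.

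\emph{Nuclear production profiles}:
Let $\partial=\partial_x+i\partial_y$. In Appendix~A we show that for $j\ge1$
\begin{equation}
\rho_j=\frac{(-t/2)^j}{j!}\int_{|\bm\xi|<1}\!\!d^2\xi\;\frac{j}{\pi}(1-\xi^2)^{j-1}\,
(\partial^j\rho)(\mathbf x-t\bm\xi).
\label{disc}
\end{equation}
The weight in this integral is a probability density. A deposit at $(t,\mathbf x)$ therefore contributes nothing to $C_m^{\rm hydro}$ if $\partial^{m-1}\rho$ vanishes in a neighborhood of the disc of radius $t$ around $\mathbf x$. In particular, if $\rho$ is a polynomial of degree $d$ in $r^2=\mathbf x^2$, the rule is exact for $m\ge d+2$. This is an analogue of the Helgason--Ludwig moment conditions of tomography~\cite{Helgason}.

For central collisions of uniform spheres of radius $R$, one has $\rho\propto R^2-r^2$. Deposits in the region $r+t<R$ then drop out of all harmonics $m\ge3$.

For a general normalized profile, let $\|G\|_t$ be the supremum of $|G_\mu n^\mu|$ over $\mathbf x$ and $\phi$ at time $t$. It bounds each $|G^{(s)}|$, so Eqs.~\eqref{master} and \eqref{disc} give, for $m\ge2$,
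\begin{align}
|C_m^{\rm hydro}|&\le\int dt\,\|G\|_t\,\big(\epsilon_{m-1}+\epsilon_m+\epsilon_{m+1}\big),
\label{bound}\\
\epsilon_j(t)&=\frac{(t/2)^j}{j!}\int d^2x\,|\partial^j\rho| .
\end{align}
For a Gaussian $\rho\propto e^{-r^2/2\sigma^2}$ we have $|\partial^j\rho|=(r/\sigma^2)^j\rho$, and hence
\begin{equation}
\epsilon_j(t)=\frac{\Gamma(1+j/2)}{j!}\left(\frac{t}{\sqrt2\,\sigma}\right)^{j}.
\label{gauss}
\end{equation}
This factor falls faster than any exponential in $j$ and does not involve the flow velocity. At $t=\sigma$ it gives $\epsilon_2=1/4$ and $\epsilon_4=1/48$. At $t=3\sigma$ it drops below unity only for $j\ge6$.

Some dependence on $\rho$ is unavoidable. If all jets come from one point and the flow is radial, each jet crosses fluid moving along its own direction, and the octupole \eqref{octupole} survives the average. Nor can a different angular weight $b(\phi)$ cancel the deposit everywhere for a localized profile. Cancellation would require $\tilde\rho(\mathbf q)\int d\phi\,b(\phi)e^{-it\mathbf q\cdot\mathbf e_\phi}=0$ for all $\mathbf q$. Since $\tilde\rho\ne0$ near $\mathbf q=0$, every Fourier coefficient of $b$ would vanish.

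\emph{Non-hydrodynamic sector}:
Now drop the null hypothesis and consider the Boltzmann equation with a jet source $S$, linearized about an arbitrary background. Its response is $\delta O=\int d^4x\,\langle\Psi(x)|S(x)\rangle$, where $\langle\Psi|$ is the detector weight evolved backward with the adjoint equation. At each point we insert the eigenmodes $|\phi_a\rangle$ of the local equilibrium collision operator, with the inner product of Ref.~\cite{KMSW}. The overlaps of the conserved modes with $S$ are the components of $J^\mu$. These modes therefore contribute a term of the form \eqref{response}, to which all the results above apply. For uniform production and $|m|\ge2$, what remains is exactly
\begin{equation}
C_m=\int d^4x\sum_{a\notin{\rm cons}}\langle\Psi|\phi_a\rangle\langle\phi_a|S_m\rangle ,
\label{spectral}
\end{equation}
where $S_m$ is the source averaged as in Eq.~\eqref{Cm}. Only non-conserved modes appear, whatever the flow.

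In a brick that freezes out at $t_*$, one has $\langle\Psi|=\langle I_\ell|e^{-\hat{\mathcal C}(t_*-t)}$, with $\hat{\mathcal C}$ the collision operator and $\langle I_\ell|$ the $\ell$th Legendre moment of the energy flux. The corresponding sum gives the moments found in Ref.~\cite{KMSW},
\begin{equation}
a_\ell=\sum_{a}\tau_a\big(1-e^{-t_*/\tau_a}\big)\langle I_\ell|\phi_a\rangle\langle\phi_a|S\rangle .
\label{brick}
\end{equation}

{\bf Sensitivity of the harmonics.}
The average that removes hydrodynamics is useful only if the signal survives it. We examine the effect of flow first and the strength of the source second.

\emph{Mixing by flow}:
Let the brick move with rapidity $Y$ through a uniform, isotropic ensemble of jets. Let $C_\ell$ be the $\ell$th Legendre moment of the energy flux about the jet axis, averaged over $\hat{\mathbf n}$ and normalized so that $C_\ell=a_\ell$ at rest. In Appendix~B we prove that for any collision operator and all $\ell\ge2$,
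\begin{equation}
C_\ell=\sum_{\ell'\ge2}w_{\ell\ell'}(Y)\,a_{\ell'},\qquad
w_{\ell\ell'}\ge0,\quad\sum_{\ell'\ge2}w_{\ell\ell'}=1 .
\label{mixing}
\end{equation}
The weights are kinematic. With $L=\ell(\ell+1)$ and $L'=\ell'(\ell'+1)$, they obey
\begin{equation}
\sum_{\ell'\ge2}w_{\ell\ell'}\,L'=L+\tfrac23\,(2L-3)\sinh^2Y .
\label{second}
\end{equation}
The hydrodynamic moments $a_0$ and $a_1$, which grow with $t_*$, are absent to all orders in $Y$. Each $C_\ell$ is a weighted mean of non-hydrodynamic moments, so moments of a common sign cannot cancel. Equation~\eqref{second} fixes how far the flow shifts the range of $\ell'$ being probed. Both equations extend to a superposition of bricks with any distribution of velocities, with $\sinh^2Y$ replaced by its mean.

\emph{Strength of the source}:
The leading-logarithmic source printed in Ref.~\cite{KMSW} has moments with $\ell\ge2$ at $v_{\rm jet}=1$. Hong, Teaney and Chesler found only $\ell=0,1$ in the same limit~\cite{HTC}. We trace the difference to the sign of the longitudinal--transverse interference term in Ref.~\cite{KMSW} (Appendix~C). With the correct sign, soft two-gluon exchange with a light-like jet produces no signal at leading logarithm.

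We therefore keep finite momentum transfers $q$ and use the screened Coulomb cross section
\begin{equation}
d\sigma=\frac{A\,d^2q}{(q^2+\mu^2)^2},\qquad q<q_{\max},
\label{sigma}
\end{equation}
with $\mu\ll T\ll q_{\max}$. Let $\chi$ be the cosine of the angle to the jet. The energy deposited per unit time and solid angle in a plasma at rest is, for $\chi<1$ and up to power corrections,
\begin{equation}
\dot{\mathcal E}(\chi)=\frac{\kappa_0}{4\pi}\left\{(1+3\chi)\Big[\ln\frac{4\bar p^{\,2}}{\mu^2}-1\Big]+\frac{2\chi}{1-\chi}\right\}.
\label{source}
\end{equation}
Here $\ln\bar p$ is the mean of $\ln p$ with weight $p\,f_0(p)\,dp$, and $\kappa_0=\alpha_sC_{\rm jet}m_D^2/4$ for pure glue. The Coulomb logarithm multiplies only a monopole and a dipole. All higher moments come from the last term, and for $2\le\ell\ll q_{\max}/T$ they are
\begin{equation}
s_\ell\equiv\int d\Omega\,P_\ell\,\dot{\mathcal E}
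=\kappa_0\Big[\ln\frac{q_{\max}^2}{4\bar p^{\,2}}+2-2\sum_{j=1}^{\ell}\frac1j\Big].
\label{sl}
\end{equation}
They do not depend on $\mu$, and the differences $s_\ell-s_{\ell+1}=2\kappa_0/(\ell+1)$ do not depend on $q_{\max}$ either. The signal is thus generated by recoiling partons, whose angular distribution has been studied numerically in Refs.~\cite{LBT,MSS}. Replacing Eq.~\eqref{sigma} by hard-thermal-loop screening would add terms of order $\kappa_0$ without a logarithm, which we have not computed. Radiative processes are not included.

In the relaxation-time approximation, $a_\ell=\tau_R(1-e^{-t_*/\tau_R})\,s_\ell$ for $\ell\ge2$. The logarithm in Eq.~\eqref{sl} is the same for all $\ell$, and the rows of $w_{\ell\ell'}$ sum to one. This leading part of the signal is therefore the same in a moving plasma as in a plasma at rest.

{\bf Summary and outlook.}
The separation of hydrodynamic and non-hydrodynamic parts of a jet wake does not need a static or homogeneous medium. When the harmonics are taken in the jet direction and the production points are uniform, all harmonics beyond the dipole vanish in linear hydrodynamics for every flow. They are then an exact sum over non-conserved modes. The rule holds for any detector weight, so it applies directly to charged-hadron yields and needs no model of hadronization.

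The rule does not give a background-free measurement of the lowest harmonics in PbPb collisions, where the medium lives for several times $\sigma$. There the remainder \eqref{master} must be estimated. It needs both a gradient of the production profile and a response of the $m$th detector harmonic to a monopole or dipole source. In a smooth system of size $R$ that starts from rest, power counting suggests a factor $(t/R)^{m-1}$ for each. This is an estimate, unlike Eq.~\eqref{bound}, and we have not evaluated $G_\mu$ for a realistic background. Terms quadratic in the deposit lie outside the rule. So do stopping powers that depend non-polynomially on the jet energy, or on the medium traversed earlier.

These effects can be separated in existing simulations. With uniform production and the deposit \eqref{deposit}, any linear hydrodynamic calculation must satisfy Eq.~\eqref{rule}. Restoring the nuclear profile then isolates the remainder against which a measured harmonic should be compared.

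\appendix
\section{Appendix A: The disc identity}

Write $\zeta=\xi_1+i\xi_2$ and $\partial_\xi=\partial_{\xi_1}+i\partial_{\xi_2}$. Then $\partial_\xi\zeta=0$ and $\partial_\xi(1-\xi^2)=-2\zeta$, so that, as distributions,
\begin{equation}
\partial_\xi^{\,j}\,(1-\xi^2)_+^{j-1}=(-2\zeta)^j\,(j-1)!\;\delta(1-\xi^2).
\end{equation}
We also have $(\partial^j\rho)(\mathbf x-t\bm\xi)=(-t)^{-j}\partial_\xi^{\,j}[\rho(\mathbf x-t\bm\xi)]$. After $j$ integrations by parts, the integral in Eq.~\eqref{disc} becomes
\begin{equation}
\Big(\!-\frac2t\Big)^{j}\frac{j!}{\pi}\int d^2\xi\,\zeta^j\,\delta(1-\xi^2)\,\rho(\mathbf x-t\bm\xi)
=\Big(\!-\frac2t\Big)^{j}j!\,\rho_j .
\end{equation}
This proves Eq.~\eqref{disc}.

\section{Appendix B: Mixing under boosts}

Let $N(\hat{\mathbf n})$ be the density of jets per solid angle. The current $\int d\Omega\,n^\mu N$ is a four-vector, so $N$ extends to a function of degree $-3$ on the light cone. It transforms under a boost as $(UN)(\hat{\mathbf n})=(u\cdot n)^{-3}N(\hat{\mathbf n}_*)$, where $\hat{\mathbf n}_*$ is the rest-frame direction. The energy flux of massless particles transforms in the same way.

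In the rest frame, the brick maps $N$ to the energy flux by an operator $\hat a$ that equals $a_\ell$ on harmonics of degree $\ell$. In the laboratory the map is $U\hat aU^{-1}$. By the addition theorem, $C_\ell$ is the diagonal element of this map on $Y_{\ell m}$, averaged over $m$.

The subspace $\mathcal H$ spanned by $\ell\ge2$ consists of the distributions with vanishing current, so it is invariant under $U$. It carries an invariant norm, known from the representation theory of the Lorentz group~\cite{GGV} and from soft supermomenta in gravity~\cite{DH}. For completeness, consider
\begin{equation}
B[N]=\int d\Omega\,d\Omega'\,N^*(n)\,N(n')\,(n\cdot n')\ln(n\cdot n').
\end{equation}
An integral over the sphere is Lorentz invariant if its integrand has degree $-2$. Here this fails only through the logarithm. Rescaling $n$ by $\lambda(n)$ adds a term proportional to $(n\cdot n')\ln\lambda(n)$, which integrates to zero against $N(n')\in\mathcal H$. The same holds for $n'$, so $B$ is invariant on $\mathcal H$.

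In terms of Pochhammer symbols,
\begin{equation}
\int_{-1}^1dx\,(1-x)^bP_\ell(x)=\frac{2^{b+1}(-b)_\ell}{(b+1)_{\ell+1}} .
\end{equation}
Differentiating at $b=1$ gives $4(\ell-2)!/(\ell+2)!$ for $\ell\ge2$. Hence
\begin{equation}
B[N]=8\pi\sum_{\ell\ge2,\,m}\frac{(\ell-2)!}{(\ell+2)!}\,|N_{\ell m}|^2 .
\end{equation}
This is positive, so $U$ is unitary in the basis of $Y_{\ell m}$ normalized with $B$. Rescaling the basis does not change diagonal elements. Equation~\eqref{mixing} follows with
\begin{equation}
w_{\ell\ell'}=\frac1{2\ell+1}\sum_{m,m'}|U_{\ell m,\ell'm'}|^2 .
\end{equation}

To obtain Eq.~\eqref{second}, replace $\hat a$ by the squared angular momentum $\mathbf J^2$. For a boost along $z$,
\begin{equation}
U\mathbf J^2U^{-1}=\mathbf J^2+\sinh^2Y\,(J_x^2+J_y^2+K_x^2+K_y^2)+\dots
\end{equation}
The omitted terms are linear in the boost generators $\mathbf K$. They are odd under parity and have no diagonal elements. Averaging over $m$ replaces the bracket by $\frac23(\mathbf J^2+\mathbf K^2)$. Up to a sign, $\mathbf K=-i(\nabla_{S^2}-3\hat{\mathbf n})$. Using $\nabla_{S^2}\cdot\hat{\mathbf n}=2$ gives $\mathbf K^2=\mathbf J^2-3$, and Eq.~\eqref{second} follows.

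\section{Appendix C: Details on the jet source}

\emph{Soft exchange}:
We use the propagators of Ref.~\cite{KMSW}, $\Delta_L=1/\mathbf q^2$ and $\Delta_T=1/(\omega^2-\mathbf q^2)$, with $\omega=\mathbf q\cdot\mathbf v_{\rm jet}=\mathbf q\cdot\hat{\mathbf p}$. Let $h=v_{\rm jet}\chi$ and $\Lambda=h-\omega^2/\mathbf q^2$. The Lorentz force on a medium particle is proportional to $\mathbf q\,(A^0-\hat{\mathbf p}\cdot\mathbf A)$, and hence to
\begin{equation}
\Delta_L+\Lambda\Delta_T=\frac{1-h}{\mathbf q^2-\omega^2}.
\end{equation}
The right-hand side is the covariant current--current amplitude. The force product in Ref.~\cite{KMSW} has the cross term $-2\Lambda\Delta_L\Delta_T$, which corresponds to the opposite relative sign.

Let $D=|\mathbf v_{\rm jet}-\hat{\mathbf p}|$ and $\beta=v_{\rm jet}^2(1-\chi^2)/D^2$, so that $1-\beta=(1-h)^2/D^2$. The angular integral in the diffusion tensor is
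\begin{equation}
I_\pm=\int_0^{2\pi}\!d\psi\,\cos^2\psi\left[1\mp\frac{h-\beta\cos^2\psi}{1-\beta\cos^2\psi}\right]^2 .
\end{equation}
The lower sign reproduces Eq.~(45) of Ref.~\cite{KMSW}. The correct, upper sign gives
\begin{equation}
I_+=\frac{\pi(1-h)^2}{(1-\beta)^{3/2}}=\frac{\pi D^3}{1-h}.
\end{equation}
The two angular structures of that paper then become $\mathcal S^\parallel=\pi v_{\rm jet}^2(1-\chi^2)/(1-v_{\rm jet}\chi)$ and $\mathcal S^\perp\propto\chi$. At $v_{\rm jet}=1$ both are linear in $\chi$, in agreement with Eq.~(2.17) of Ref.~\cite{HTC}. The monopole of $\mathcal S^\parallel$ is the same for both signs, so the energy loss does not distinguish them.

\emph{Finite momentum transfer}:
Scattering off a light-like eikonal charge conserves $p_-=p\cdot n=p(1-\chi)$ and shifts $\mathbf p_\perp$ by $\mathbf q$. The quantum-statistical factors cancel between gain and loss, leaving
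\begin{equation}
S=(1-\chi)\int d\sigma\,\big[f(p_-,\mathbf p_\perp+\mathbf q)-f(p_-,\mathbf p_\perp)\big].
\end{equation}
The phase-space measure obeys $(1-\chi)\,d^3p=dp_-d^2p_\perp$. Averaged over the direction of $\mathbf q$, a collision transfers $\Delta p^\mu=q^2n^\mu/2p_-$. For any $f$ with degeneracy $\nu$ we thus obtain $dP^\mu/dt=\kappa n^\mu$, where
\begin{equation}
\kappa=\frac\nu2\int\frac{d^3p}{(2\pi)^3p}\,f\int q^2d\sigma
\end{equation}
is Bjorken's expression~\cite{Bjorken} and is a Lorentz scalar. For Eq.~\eqref{sigma} in equilibrium,
\begin{equation}
\kappa=\kappa_0\Big[\ln\frac{q_{\max}^2}{\mu^2}-1\Big],\quad
\kappa_0=\frac{\nu AM}{4\pi},
\label{kappa}
\end{equation}
with $M=\int dp\,pf_0$. For pure glue, $A=4\alpha_s^2C_{\rm jet}N_c/(N_c^2-1)$ gives the value of $\kappa_0$ quoted in the main text.

To find the angular distribution, introduce $\mathbf z=\mathbf p_\perp/p_-$ and $\mathbf w=\mathbf q/p_-$. Define
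\begin{equation}
g(\mathbf z)=\frac4{(1+z^2)^2}=(1-\chi)^2 .
\end{equation}
Then $d\Omega=g\,d^2z$ and $f=f_0(p_-/\sqrt g)$. At fixed $\chi<1$ we may send $q_{\max}\to\infty$, which gives
\begin{equation}
\dot{\mathcal E}=\frac{\kappa_0}{2\pi^2M(1-\chi)^3}\int dp_-\,p_-\!\int d^2w\,
\frac{f(\mathbf z+\mathbf w)-f(\mathbf z)}{(w^2+\mu^2/p_-^2)^2}.
\end{equation}
We split the $w$ integral at $w_0$, with $\mu/T\ll w_0\ll1$.

For $w<w_0$ we expand the numerator to second order. The $w$ integral gives $\frac\pi4[\ln(w_0^2p_-^2/\mu^2)-1]\nabla_z^2f$. We then use
\begin{align}
\int dp_-\,p_-f&=Mg,\nonumber\\
\int dp_-\,p_-f\ln p_-^2&=Mg\ln(\bar p^{\,2}g),\nonumber\\
\nabla_z^2g&=2(1-\chi)^3(1+3\chi),\nonumber\\
\nabla_z^2(g\ln g)&=\ln g\,\nabla_z^2g+2(1-\chi)^3(3+5\chi).
\end{align}
In units of $\kappa_0/4\pi$, this region contributes
\begin{equation}
F_<=(1+3\chi)\Big[\ln\frac{w_0^2\bar p^{\,2}(1-\chi)^2}{\mu^2}-1\Big]+3+5\chi .
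\end{equation}

For $w>w_0$ we set $\mu=0$, and the $p_-$ integral replaces $f$ by $Mg$. Let $x=w^2/(1+z^2)$ and $\varrho=(1-2\chi x+x^2)^{1/2}$. The average of $g(\mathbf z+\mathbf w)$ over the direction of $\mathbf w$ is $g(\mathbf z)(1+x)/\varrho^3$. In the same units, this region contributes
\begin{equation}
F_>=\int_{x_0}^\infty\frac{dx}{x^2}\Big[\frac{1+x}{\varrho^3}-1\Big],\qquad x_0=\tfrac12w_0^2(1-\chi).
\end{equation}
The identity $1=\varrho^2+2\chi x-x^2$ reduces this to the following integrals, valid as $x_0\to0$:
\begin{align}
\int_0^\infty\frac{dx}{\varrho^3}&=\int_0^\infty\frac{x\,dx}{\varrho^3}=\frac1{1-\chi},\nonumber\\
\int_{x_0}^\infty\frac{dx}{x\varrho}&=\ln\frac{2}{x_0(1-\chi)}\equiv\lambda,\nonumber\\
\int_{x_0}^\infty\frac{dx}{x^2\varrho}&=\frac1{x_0}-1-\chi+\chi\lambda .
\end{align}
The result is
\begin{equation}
F_>=(1+3\chi)\ln\frac4{w_0^2(1-\chi)^2}+\frac2{1-\chi}-5(1+\chi).
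\end{equation}
Both $w_0$ and $\ln(1-\chi)$ cancel in $F_<+F_>$, which gives Eq.~\eqref{source}.

The difference $s_\ell-s_0=\int d\Omega\,(P_\ell-1)\dot{\mathcal E}$ converges at $\chi=1$ and can be evaluated without the cutoff. We use
\begin{equation}
\int_{-1}^1d\chi\,\frac{1-P_\ell(\chi)}{1-\chi}=2\sum_{j=1}^\ell\frac1j
\end{equation}
and $s_0=\kappa$ from Eq.~\eqref{kappa}. For $\ell\ge2$ this gives Eq.~\eqref{sl}. For $\ell=1$ it gives $s_1=s_0$, as conservation of $p_-$ requires.

\end{document}
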